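\documentclass[a4paper,12pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2cm]{geometry}
\usepackage{lmodern}
\usepackage[T1]{fontenc}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Main Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\usepackage[hidelinks]{hyperref}

\newcommand{\lra}{\longrightarrow}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Fld}{\operatorname{Fld}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\wt}{\widetilde}

\title{How amenable is the Kan--Thurston theorem?}
\author{Claude}
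\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The theorem of Kan and Thurston provides every connected space with an acyclic map from the classifying space of a group. We prove that the kernel of this map on fundamental groups can be chosen \emph{locally solvable}, and hence amenable, whenever the fundamental group of the space has finite virtual cohomological dimension. The space need not be nilpotent, truncated, or of finite type. The resulting map is an isometric isomorphism on bounded cohomology, and it shows that such a space is the plus construction of an amenable group precisely when its fundamental group is amenable. An appendix treats the two wreath product constructions that we use to kill homology.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction} \label{intro}
A map is \emph{acyclic} if its homotopy fibres have the integral homology of a point. Such a map is an isomorphism on homology with all local coefficients on its codomain \cite{HH}. The theorem of Kan and Thurston \cite{KT} states that every connected space $X$ receives an acyclic map
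\[
B\Gamma \lra X
\]
from the classifying space of a discrete group. Thus $X$ is recovered, by Quillen's plus construction, from $\Gamma$ and the perfect normal subgroup $N=\ker(\Gamma\to\pi_1X)$. Later proofs have made $B\Gamma$ a finite complex when $X$ is one \cite{BDH,Maunder}, and even a locally CAT(0) cube complex \cite{Leary}. These proofs follow the cell structure of $X$ and replace the attachment of a cell by an amalgamated free product, which in general introduces non-abelian free subgroups into $N$.

In bounded cohomology the corresponding role is played by the \emph{amenable} maps, which are those that are surjective on fundamental groups with amenable kernel. By Gromov's mapping theorem \cite{Gromov,Ivanov} they induce isometric isomorphisms on bounded cohomology, and Moraschini and Raptis \cite{MR} have shown that this property, for suitable coefficients, characterises them. The canonical map $X\to B\pi_1X$ is amenable, but it forgets the homology of $X$. A Kan--Thurston map remembers the homology, but it need not be amenable.

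One is led to ask whether a single map $B\Gamma\to X$ can be both acyclic and amenable. When $X$ is a point this asks for acyclic amenable groups. Non-trivial examples are constructed in \cite[Example 3.20]{FFLM}, and Curda, Hua, and Slutsky \cite{CHS} have recently embedded every countable torsion-free amenable group in an acyclic group of the same kind. We know of no published result that prescribes a general homotopy type in place of the point.

We answer the question for a large class of fundamental groups, with no condition on the higher homotopy groups or on the action of the fundamental group upon them. In \S\ref{fillsect} we prove a factorisation theorem (Theorem \ref{factor}) that takes the place of the free product. In \S\ref{tamesect} we use it to build a first approximation to $X$, and in \S\ref{ktsect} we improve this approximation one homological degree at a time, obtaining the following result (Theorem \ref{main}).

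\begin{theorem*}
Let $X$ be a connected CW complex whose fundamental group has finite virtual cohomological dimension. Then there is an acyclic map $B\Gamma\to X$ for which the kernel of $\Gamma\to\pi_1X$ is the union of an increasing sequence of left-orderable solvable groups.
\end{theorem*}

The hypothesis holds for finite groups, virtually polycyclic groups, arithmetic groups, and mapping class groups of closed surfaces. We have not been able to remove it (see Remark \ref{limits}). As an application we find (Corollary \ref{apps}) that such a space is the plus construction of an amenable group if and only if its fundamental group is amenable. For example, $\R P^2$ and $S^1\vee S^2$ are plus constructions of locally solvable groups, and every connected complex with finite fundamental group is the plus construction of an elementary amenable group.

We close this introduction by describing how the proof manages without amalgams. They are normally used for two purposes. The first is to place several groups that map to a space $M$ inside a single group that maps to $M$. The free product $L$ of the groups does this, and we should like to replace $L$ by a solvable quotient. Any one obstruction to doing so disappears when we go one step further down the derived series, but there may be infinitely many obstructions. We show that finitely many steps suffice if $M$ is a space of fillings of a circle by a disc. The two coordinates of the disc allow us to arrange the generators in rows and columns. Any number of rows and columns may be in use at once, but only one row and one column meet at any point, and so all the choices to be made are parametrised by a fixed six-dimensional complex.

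The second purpose is to kill homology. Instead of coning off a class, we spread it along a line. We replace a group $\Gamma$ mapping to $M$ by a group of bi-infinite strings of elements of $\Gamma$, joined by paths in $M$, and we adjoin the shift. Up to an error that can be controlled by induction on the degree, this replaces the fibre $F$ of $B\Gamma\to M$ by the homotopy orbits of the shift on $F^{\Z}$. Iterating the latter operation kills the homology of every solvable group (Appendix \ref{appendix}). The error is controlled by a form of Mather's infinite repetition argument \cite{Mather}, and the use of spaces of labelled maps recalls the Mather--Thurston theorem \cite{Thurston}, although we do not use that theorem.

\section{Filling maps} \label{fillsect}
In this section we prove that, for suitable spaces $M$, a map from the classifying space of a free product to $M$ factors through a group with solvable kernel over the base (Theorem \ref{factor}). The essential case is that of a solvable base (Proposition \ref{smallcase}), and the general case follows by coinduction. We first fix our conventions.

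Fibres, pullbacks, limits, and colimits of spaces are meant in the homotopical sense, that is, in the $\infty$-category of spaces \cite{HTT}. The proofs of Lemma \ref{grid} and Proposition \ref{smallcase} use explicit compactly generated models. We write $Y_{hA}$ for the Borel construction of an action of a group $A$ on $Y$. Homology has integer coefficients. Recall that a group of finite cohomological dimension acts freely and cellularly on a finite-dimensional contractible CW complex \cite[Chapter VIII]{Brown}.

\begin{definition}
A group is \emph{small} if it is solvable and left-orderable, and a homomorphism is \emph{thin} if its kernel is small. A group $P$ is \emph{admissible} if there is a chain $P_0\trianglelefteq P_1\trianglelefteq\dots\trianglelefteq P_n=P$ in which $P_0$ is small and each $P_{i+1}/P_i$ has finite cohomological dimension.
\end{definition}

Small groups are closed under subgroups and extensions. They are also closed under products and directed unions, provided that the derived lengths are bounded. Hence thin homomorphisms are closed under composition. Finite products of admissible groups are admissible. If $P'\to P$ is thin and $P$ is admissible, then $P'$ is admissible, by a chain of the same length.

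For a map $g\colon Y\to B$, let $\Delta g\colon Y\to Y\times_BY$ be its diagonal. The iterated diagonal $\Delta^kg$ is the restriction map from fibrewise maps $D^k\to Y$ to fibrewise maps $S^{k-1}\to Y$.

\begin{definition}
A \emph{filling map} is a pullback of $\Delta^2g$, for some map $g$.
\end{definition}

Filling maps are closed under pullbacks, products, and diagonals, and $\Delta^kg$ is a filling map for every $k\geq2$. So is the Borel construction of $\Delta^kg$, for $k\geq2$, when $g$ is equivariant.

For a space $Z$, we regard the join $S^1*Z$ as a quotient of $D^2\times Z$. Let $\cN(Z)$ be the space of maps $D^2\to S^1*Z$ that restrict to the inclusion of $S^1$, and let $\nu\colon Z\to\cN(Z)$ be the evident natural map. If $Z$ is $3$-connected, then $S^1*Z$ is $5$-connected and $\cN(Z)\simeq\Omega^2(S^1*Z)$ is $3$-connected.

\begin{lemma} \label{grid}
Let $G$ be a group, and let $V$ be a $G$-set with an invariant total order and a free orbit $R\subseteq V$. Let $z\colon V\to Z$ be an equivariant map to a $3$-connected $G$-space. Then there are a $G$-space $T$ and equivariant maps $V\to T\to\cN(Z)$ such that:
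\begin{enumerate}[font=\normalfont, label=(\roman*)]
\item $T$ is connected and aspherical, with torsion-free abelian fundamental group;
\item the composite $V\to\cN(Z)$ is equivariantly homotopic to $\nu z$.
\end{enumerate}
\end{lemma}
\begin{proof}
We first replace $\cN(Z)$ by a component of a double loop space. The circle acts on $S^1*Z$ by rotation. Let
\[
W(Z)=\bigl(S^\infty\times(S^1*Z)\bigr)/S^1,
\]
based at the orbit of $(1,1)$, and let $W_0=W(*)\simeq\mathbb{C}P^\infty$. The projection $W(Z)\to W_0$ has the $5$-connected homotopy fibre $S^1*Z$. Each $v\in V$ determines a pointed section $z_v\colon W_0\to W(Z)$ of it.

A filling of the base orbit by a disc in $S^\infty\times(S^1*Z)$ projects both to a point of $\cN(Z)$ and to a $2$-sphere in $W(Z)$. These projections are natural weak equivalences from the space of such fillings to $\cN(Z)$ and to the component $\Omega^2_1W(Z)$ of a generator of $\pi_2W(Z)\cong\Z$. For $Z=*$ all three spaces are weakly contractible. By taking a homotopy pullback, we see that it suffices to construct $T$ as in (i) and equivariant maps $V\to T\to\Omega^2_1W(Z)$ whose composite is $v\mapsto z_v\theta$, for a fixed $\theta\in\Omega^2_1W_0$.

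\emph{Tiles.} Choose a pointed map $\gamma\colon\R/\Z\to\Omega W_0$ adjoint to a generator of $\pi_2W_0$. A \emph{tile} consists of four \emph{labels} $a,a',b,b'\in\R/\Z$ and a homotopy class, relative to the boundary, of maps $I^2\to W_0$ whose left, right, bottom, and top sides are $\gamma(a)$, $\gamma(a')$, $\gamma(b)$, and $\gamma(b')$. The tiles form a covering space $Q$ of the $4$-torus. The squares $(x,y)\mapsto\gamma(a)(y)$ form a circle $Q_h\subset Q$, and the squares $(x,y)\mapsto\gamma(b)(x)$ form a circle $Q_v\subset Q$. These circles meet only in the constant tile.

The components of $\Omega^2W_0$ are weakly contractible. We may therefore choose representatives of all tiles continuously, as a map $\tau\colon Q\times I^2\to W_0$ that agrees with the squares just described on $Q_h\cup Q_v$. For $r\in R$ and $v\in V$, we next choose a map
\[
\tau_{r,v}\colon Q\times I^2\lra W(Z).
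\]
We require it to equal $z_r\tau$ on the left and right sides and on $Q_h\times I^2$, and to equal $z_v\tau$ on the bottom and top sides and on $Q_v\times I^2$. These prescriptions are compatible, and they define a partial lift of $\tau$. They extend to $Q\times I^2$ because this complex has dimension $6$ and the homotopy fibre of $W(Z)\to W_0$ is $5$-connected. Since $G$ acts freely on $R\times V$, we may make the choices equivariantly. We also introduce a symbol $\star$, smaller than every element of $R$ and fixed by $G$, and we put $\tau_{\star,v}=z_v\tau$.

\emph{Arrays.} Let $R_0\subseteq R$ and $V_0\subseteq V$ be finite, with $V_0$ non-empty. An \emph{array} is a rectangular arrangement of tiles, with rows indexed by $\{\star\}\sqcup R_0$ from bottom to top and columns indexed by $V_0$ from left to right. We require that labels agree along shared sides, and that they vanish on the outer boundary and on all vertical sides in the row $\star$. Gluing the tiles gives an element of $\pi_2W_0=\Z$, the \emph{degree} of the array. Let $T(R_0,V_0)$ be the space of arrays of degree one.

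This is a covering space of the torus of unconstrained labels. Moving one such label once round the circle transfers one unit of degree between the two tiles that share it. If $R_0$ is non-empty, any two tiles are connected by a chain of such transfers. In that case $T(R_0,V_0)$ is a connected covering space of a torus.

An array extends to larger index sets by the insertion of rows of tiles from $Q_v$ and columns of tiles from $Q_h$. Let $T$ be the homotopy colimit of the resulting directed system. It satisfies (i), and $G$ acts on it because $G$ preserves the order of $V$. The spaces $T(\varnothing,\{v\})$ are single points, and they define an equivariant map $V\to T$.

\emph{Gluing.} Fix a metric on $Q$. Let $d(q)$ be the distance from a tile $q$ to $Q_h\cup Q_v$, and let $|a|$ be the distance from a label $a$ to $0$. Give each column of an array the width $\max(|b|,|b'|,d(q))$, the maximum being taken over all its tiles. Give each row other than $\star$ the height $\max(|a|,|a'|,d(q))$, and give the row $\star$ the height $1$. The total width is positive, since the degree is not zero. Map the rectangle in position $(r,v)$ to $W(Z)$ by $\tau_{r,v}$, and rescale the whole array to the unit square.

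A column of width zero consists of tiles of $Q_h$, on which the maps $\tau_{r,v}$ are independent of the horizontal coordinate, and similarly for rows. We therefore obtain continuous maps $T(R_0,V_0)\to\Omega^2W(Z)$. An inserted row or column has height or width zero, and it does not change the dimensions of the others. So these maps assemble to an equivariant map $T\to\Omega^2W(Z)$. It sends $v$ to $z_v\theta$, where $\theta$ represents the tile of degree one with zero labels, and it lands in $\Omega^2_1W(Z)$ because $T$ is connected.
\end{proof}

\begin{remark}
The gluing above is a topological form of the rule that extends a quasi-functor of two variables \cite{Gray} to a pair of paths by pasting a grid of interchange cells; compare \cite[\S3]{Campbell}. As in that setting, only cells for pairs have to be specified.
\end{remark}

\begin{proposition} \label{smallcase}
Let $P$ be a solvable group, let $M\to BP$ be a filling map, and let $L$ be the free product of a family $(H_i)_{i\in J}$ of small groups of bounded derived length. Then every map $f\colon BL\to M$ factors through the classifying space of a small group.
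\end{proposition}
\begin{proof}
Let $N$ be the kernel of $L\to\prod_iH_i$, let $N^{(r)}$ be its derived series, and put $G_r=L/N^{(r)}$. These groups are solvable. The group $L$ acts on a Bass--Serre tree with vertex set $L\sqcup\coprod_iL/H_i$ and edge set $L\times J$, and $N$ acts freely on this tree. Let $C_r$ be the quotient by $N^{(r)}$, and let $V_r$ be its vertex set. Then $G_r$ acts freely on the edges of $C_r$, we have $(C_r)_{hG_r}\simeq BL$, and $C_{r+1}\to C_r$ is the universal abelian covering.

We claim that $V_r$ has a $G_r$-invariant total order. For $r=0$, each orbit is a restricted product of left-orderable groups and can be ordered lexicographically; we then order the set of orbits. Suppose that $V_r$ is ordered. Then so are its orbit $G_r$ and the edge set $G_r\times J$. Hence $H_1(C_r)$, being a subgroup of the free abelian group on the edges, has a $G_r$-invariant lexicographic order. The fibres of $V_{r+1}\to V_r$ are torsors for $H_1(C_r)$, and so $V_{r+1}$ is ordered lexicographically in its turn. In particular each $G_r$ is small. (This is the usual argument with the Magnus embedding.)

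For large $r$ the homomorphism $L\to P$ factors through $G_r$, so by pulling back we may suppose that $P=G_r$. Present $M$ as the space of fibrewise fillings of a fibrewise map $BP\times S^1\to Y$, where $Y\to BP$ is a fibration. Let $Z$ be the space of maps $\zeta\colon EP\times D^2\to Y$ over $BP$ that extend the given map on $EP\times S^1$. Then $Z$ is a $P$-space with $Z_{hP}\simeq M$, and $f$ is induced by an equivariant map $C_r\to Z$. The components of $Z$ have abelian fundamental groups, since $Z$ has the homotopy type of a double loop space. Moreover $\nu$ has an equivariant retraction $\cN(Z)\to Z$. It sends $n$ to the map whose value at $(e,x)$ is $\zeta(e,y)$, where $n(x)=[y,\zeta]$.

We next factor $C_{r+3}\to Z$ equivariantly through a $3$-connected $G_{r+3}$-space. We use the following fact: if an equivariant map from a connected space is trivial on fundamental groups, then any lift of it to the universal cover of the relevant component is equivariant for a unique lift of the action. The map $C_{r+1}\to Z$ is trivial on fundamental groups, so it factors equivariantly through a simply connected space.

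Suppose now that $C_s\to Z$ factors equivariantly through an $(m-1)$-connected space $Z'$, with $m\geq2$. Working simplicially, let $\Z_1[-]$ denote the component of degree one in the free abelian group functor. By the Hurewicz theorem, the map $Z'\to\Z_1[Z']$ has $m$-connected homotopy fibre. The space $\Z_1[C_s]$ is a $K(H_1(C_s),1)$, so its universal cover $U$ is a contractible $G_{s+1}$-space receiving an equivariant map from $C_{s+1}$. The homotopy pullback
\[
Z'\times_{\Z_1[Z']}U
\]
is then an $m$-connected $G_{s+1}$-space through which $C_{s+1}\to Z$ factors. Two applications of this step give the factorisation we want. Write it as $C\to Z'\to Z$, where $C=C_{r+3}$, and put $G=G_{r+3}$.

Apply Lemma \ref{grid} to the map $V_{r+3}\to Z'$. Since $G$ acts freely on the edges of $C$ and $T$ is connected, the map $V_{r+3}\to T$ extends equivariantly to $C$. Since $\cN(Z')$ is simply connected, the homotopy of Lemma \ref{grid}(ii) also extends equivariantly to $C$. Hence the map $C\to Z$ is equivariantly homotopic to the composite
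\[
C\lra T\lra\cN(Z')\lra\cN(Z)\lra Z.
\]
Thus $f$ factors through $T_{hG}$. This is the classifying space of an extension of $G$ by a torsion-free abelian group, and such an extension is small.
\end{proof}

We can now allow an arbitrary admissible base. The passage from a normal subgroup to the whole group is made by coinduction, as in the Kaloujnine--Krasner embedding.

\begin{theorem} \label{factor}
Let $P$ be an admissible group and let $M\to BP$ be a finite composite of filling maps. Let $L$ be the free product of a family of groups $H_i$, and let $f\colon BL\to M$ be a map for which the kernels of the homomorphisms $H_i\to P$ are small of bounded derived length. Then $f$ factors as $BL\to B\Gamma\to M$, where $\Gamma\to P$ is thin.
\end{theorem}
\begin{proof}
By factoring and pulling back one stage at a time, we reduce to the case of a single filling map. We argue by induction on the length $n$ of a chain for $P$. The case $n=0$ is Proposition \ref{smallcase}.

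Let $n\geq1$. Replacing $P$ by the image of $L$, we may suppose that $L\to P$ is surjective. Let $A=P/P_{n-1}$, and let $A$ act freely on a finite-dimensional contractible complex $E$. Let $Z$ be the fibre of $M\to BP$, and put
\[
M_k=\Map(E^{(k)},Z)_{hP}.
\]
Then $M_{-1}=BP$, and $M_k\simeq M$ for large $k$. We show by induction on $k$ that $BL\to M_k$ factors through the classifying space of a group that is thin over $P$.

Suppose that $BL\to M_{k-1}$ factors through such a group $P'$. Let $P'_0$ be the kernel of the surjection $P'\to A$; it is admissible by a chain of length $n-1$. Let $q\colon BP'_0\to BP'$ be the covering map, and let $q_*$ be the right adjoint to pullback along $q$, which is given by the product over the fibres of $q$. Since $A$ permutes the $k$-cells of $E$ freely, we have
\[
M_k\times_{M_{k-1}}BP'\simeq q_*Y,
\]
where $Y\to BP'_0$ parametrises extensions over one $k$-cell from each orbit. The latter map is a fibre product of pullbacks of $\Delta^k(M\to BP)$, and so is a filling map.

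The map $BL\to q_*Y$ is adjoint to a map $BL_0\to Y$, where $L_0=\ker(L\to A)$. By the Kurosh subgroup theorem, $L_0$ is the free product of a free group and of conjugates of subgroups of the $H_i$. By the induction on $n$, the map $BL_0\to Y$ therefore factors through some $B\Lambda$ with $\Lambda\to P'_0$ thin. Hence $BL\to q_*Y$ factors through $q_*B\Lambda$. The fibre of $q_*B\Lambda\to BP'$ is a power of the fibre of $B\Lambda\to BP'_0$. So the relevant component of $q_*B\Lambda$ is the classifying space of a group that is thin over $P'$.
\end{proof}

Note that the factorisation can be taken to be pointed. If $M$ is connected, we can also make $\Gamma\to\pi_1M$ surjective, by adding infinite cyclic factors to $L$.

\section{Tame covers} \label{tamesect}
In this section we introduce the approximations $B\Gamma\to M$ that we shall work with. We prove that they exist in the two cases we need (Propositions \ref{fillcover} and \ref{vcdcover}), and that they can be spread along a line (Proposition \ref{line}). Throughout, $M$ is a pointed connected space equipped with a homomorphism $\pi_1M\to\pi$. In our applications this is either the identity or the map to the trivial group.

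\begin{definition}
A \emph{cover} of $M$ is a pointed map $B=B\Gamma\to M$, surjective on fundamental groups, such that $\Gamma$ is admissible and $\Gamma\to\pi$ is thin. Its fibre $F$ and its \emph{path space} $\cP=B\times_MB$ are then connected. A \emph{path cover} is a factorisation
\[
B\lra BK\lra\cP
\]
of the diagonal, such that $K\to\pi_1\cP$ is surjective and the induced homomorphism $(s,t)\colon K\to\Gamma\times\Gamma$ is thin. We write $F_K$ for the fibre of $BK\to\cP$. A cover is \emph{tame} if it has a path cover.
\end{definition}

The group $K$ of a path cover is admissible, and $K\to\pi$ is thin. Maps of covers are maps over $M$, and maps of path covers are maps under $B$ and over $\cP$.

Spaces over $B\times B$ can be composed by fibre product over $B$, which we denote by $\otimes$. Concatenation of paths makes $\cP$ a monoid for this operation. If $BK$ and $BK'$ are path covers, then so are $BK\otimes BK'$, the reverse $\overline{BK}$ obtained by interchanging $s$ and $t$, and the colimit
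\[
BK^\infty=\operatorname{colim}\,(BK\lra BK\otimes BK\lra BK\otimes BK\otimes BK\lra\cdots)
\]
along the maps that insert a constant path on the left. Indeed $s$ and $t$ are split surjections, so these spaces classify the corresponding fibre products and colimits of groups. The kernels that have to be small are subgroups of products of the kernels of $K\to\pi$ and $K'\to\pi$. Note that $BK^\infty\otimes BK\simeq BK^\infty$ over $\cP$.

\begin{proposition} \label{fillcover}
Let $M$ be a connected space with a filling map to $BP$, where $P$ is small. Then $M$ has a tame cover with respect to $\pi=1$.
\end{proposition}
\begin{proof}
Theorem \ref{factor}, applied to a free group $L$, gives a cover $B=B\Gamma\to M$. The map $\cP\to B\times_{BP}B$ is a pullback of the diagonal of $M\to BP$, and so is a filling map. It lands in the component $B(\Gamma\times_P\Gamma)$. A second application of Theorem \ref{factor}, with $L$ the free product of $\Gamma$ and a free group, gives a path cover.
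\end{proof}

For a general space $M$, the map $\cP\to B\times B$ is only a pullback of $\Delta(M\to *)$, and Theorem \ref{factor} does not apply to it. We get round this by covering the edges of a finite-dimensional complex by hand, and applying the theorem to the cells of higher dimension.

Let $B\to M$ be any map, with fibre $F$ and path space $\cP=B\times_MB$. For a CW complex $E$ with vertex set $V$, the space of \emph{fields} on $E$ is
\[
\Fld(E)=\Map(E,M)\times_{M^V}B^V.
\]
If a group $A$ acts on $E$, we put $M_E=\Fld(E)_{hA}$. When $E$ is contractible, the inclusion of the constant maps $M\to\Map(E,M)$ is an equivariant equivalence. In that case there is a map $M_E\to M$ with fibre $(F^V)_{hA}$, and each pair of vertices determines a map $c_{vw}\colon\Fld(E)\to\cP$. The restriction of fields from the $k$-skeleton to the $(k-1)$-skeleton is a pullback of a power of $\Delta^k(M\to*)$. For $k\geq2$ it therefore induces a filling map of Borel constructions, provided that the $k$-cells are permuted freely.

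\begin{lemma} \label{criterion}
Let $A$ act freely on a finite-dimensional contractible complex $E$. Let $B\Gamma'\to M_E$ be a map whose composite to $M$ is a cover, and suppose that $\Gamma'\to A$ is surjective with kernel $\Lambda$. Suppose further that there is a map $\cK\to\cP$ with connected fibres such that:
\begin{enumerate}[font=\normalfont, label=(\roman*)]
\item the components of the fibres of $\cK\to B\times B$ are classifying spaces of small groups of bounded derived length;
\item for all $v,w\in V$, the composite $B\Lambda\to\Fld(E)\xrightarrow{c_{vw}}\cP$ factors through $\cK$.
\end{enumerate}
Then the cover $B\Gamma'\to M$ is tame.
\end{lemma}
\begin{proof}
The group $A^2$ acts on the contractible complex $E*E$, and it permutes freely the cells outside $E\sqcup E$. The edges among these cells are indexed by $V^2$. We have $\Fld(E*E)\simeq\Fld(E)\times_M\Fld(E)$. So the path space $\cP'=B\Gamma'\times_MB\Gamma'$ is a pullback of $M_{E*E}\to M_E\times M_E$. Attaching first the new edges and then the remaining cells, we obtain a factorisation
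\[
\cP'\lra Y\lra B\Gamma'\times B\Gamma'.
\]
The first map is a finite composite of filling maps. The second is a pullback of the map $(\cP^{V^2})_{hA^2}\to((B\times B)^{V^2})_{hA^2}$.

Let $\widehat\cP'$ and $\widehat Y$ be the pullbacks of $\cP'$ and $Y$ along $(\cK^{V^2})_{hA^2}\to(\cP^{V^2})_{hA^2}$. The map $\widehat\cP'\to\cP'$ has connected fibres. Hence $\widehat\cP'$ is connected, and this map is surjective on fundamental groups. By (i), the component of $\widehat Y$ below $\widehat\cP'$ is $BP$ for a group $P$ that is thin over $\Gamma'\times\Gamma'$, and is therefore admissible.

The diagonal subgroup $A\subseteq A^2$ acts freely on $V^2$. So to lift the diagonal $B\Gamma'\to\cP'$ to $\widehat\cP'$ is to lift $c_{vw}\colon B\Lambda\to\cP$ to $\cK$ for one pair $(v,w)$ in each orbit, which is possible by (ii). Now apply Theorem \ref{factor} to $\widehat\cP'\to BP$, with $L$ the free product of $\Gamma'$ and a free group that maps onto $\pi_1\widehat\cP'$. The result is a path cover.
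\end{proof}

\begin{proposition} \label{vcdcover}
Let $X$ be a connected space whose fundamental group $\pi$ has finite virtual cohomological dimension. Then $X$ has a tame cover with respect to $\pi$.
\end{proposition}
\begin{proof}
We first find a thin surjection $\phi\colon A\to\pi$ from a group of finite cohomological dimension. Let $\pi'$ be a normal subgroup of $\pi$ of finite index and finite cohomological dimension. Write $\pi/\pi'=\Phi/S$, with $\Phi$ free of finite rank. The group $\Phi/[S,S]$ is torsion-free \cite{Higman}, and it is finitely generated and virtually abelian, so it has finite cohomological dimension by Serre's theorem \cite[Chapter VIII]{Brown}. Let $A$ be the fibre product of $\pi$ and $\Phi/[S,S]$ over $\pi/\pi'$. It is an extension of $\Phi/[S,S]$ by $\pi'$, and it maps onto $\pi$ with free abelian kernel.

Let $A$ act freely on a finite-dimensional contractible complex $E$, and form fields with respect to the base point $B=*\to X$. Thus $\cP=\Omega X$. Choose a map $E/A\to B\pi$ that induces $\phi$ and sends the vertices to the base point. It is an $A$-invariant field with values in $B\pi$. The space of all such fields is discrete, so this one determines a component $BA$ of $(B\pi)_E$, which maps to $B\pi$ by $\phi$. The spaces of fields with values in $X$ and in $B\pi$ have the same set of components, namely $\pi\backslash\pi^V$. So the preimage $X'\subseteq X_E$ of the component $BA$ is connected. The homomorphism $\pi_1X'\to A$ is surjective, and its composite with $\phi$ is induced by $X'\to X$.

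Given a small group $G$ and a pointed map $BG\to\Omega X$ that is surjective on fundamental groups, translate it to every component to obtain a map
\[
\cK_G=\coprod_\pi BG\lra\Omega X
\]
with connected fibres. We may do this, for instance, with a free abelian group $G$.

Let $D$ be the set of edges of $E$, oriented invariantly. Restriction to the $1$-skeleton is a finite composite of filling maps $X_E\to((\Omega X)^D)_{hA}$. Pull $X'$ back along $(\cK_G^D)_{hA}\to((\Omega X)^D)_{hA}$. We obtain a connected space, surjective on fundamental groups over $X'$, that maps by a finite composite of filling maps to the classifying space of a group thin over $A$. By Theorem \ref{factor}, there is a map $B\Gamma\to X'$, surjective on fundamental groups, with $\Gamma\to A$ thin. Its composite to $X$ is a cover, and $\Lambda=\ker(\Gamma\to A)$ is small.

It remains to verify the hypotheses of Lemma \ref{criterion}. Each map $c_{vw}\colon B\Lambda\to\Omega X$ is homotopic to a translate of a pointed map. Let $G'$ be the restricted product of $G$ and one copy of $\Lambda$ for each pair $(v,w)$. Multiplying all these pointed maps and the map $BG\to\Omega X$ in a fixed order, in a monoid model of $\Omega X$, gives a map $BG'\to\Omega X$. Then $\cK_{G'}$ has the required properties.
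\end{proof}

For a space $Y$, let $\omega Y=(Y^\Z)_{h\Z}$, where $\Z$ acts by the shift, and let $\eta\colon Y\to\omega Y$ be the inclusion of the constant sequences. Let $B=B\Gamma\to M$ be a cover with a path cover $BK$, and let $\Z$ act on the complex $E=\R$ with vertex set $\Z$. Restriction of fields to the edges gives a map $M_\R\to\omega\cP$, and we define
\[
B_K=M_\R\times_{\omega\cP}\omega BK.
\]
The constant fields define a map $B\to B_K$ over $M$. The construction is natural in the path cover.

\begin{proposition} \label{line}
The map $B_K\to M$ is a tame cover, and $B\to B_K$ is injective on fundamental groups. If $F'$ is the fibre of $B_K\to M$, then $\eta$ factors as $F\to F'\to\omega F$, where the second map has fibre $F_K^\Z$.
\end{proposition}
\begin{proof}
The last assertion holds because $M_\R\to M$ has fibre $\omega F$ and $B_K\to M_\R$ has fibre $F_K^\Z$. The space $B_K$ is the Borel construction of the shift on the space of bi-infinite composable strings in $BK$. Since $s$ and $t$ are surjective, the latter space is $B\Lambda$, where
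\[
\Lambda=\{(k_n)\in K^\Z : t(k_n)=s(k_{n+1})\text{ for all }n\}.
\]
The entries of a string all have the same image in $\pi$. Hence $\Lambda$ is thin over $\Gamma$ and over $\pi$. It follows that $\Lambda\rtimes\Z$ is admissible and thin over $\pi$. It contains $\Gamma$ as the subgroup of constant strings, so $B_K\to M$ is a cover.

The map $c_{mn}\colon B\Lambda\to\cP$ is a concatenation of $|n-m|$ paths from $BK$, or of their reverses. By the insertion of constant paths, it factors through the path cover $(BK\otimes\overline{BK})^\infty$. So the cover is tame by Lemma \ref{criterion}.
\end{proof}

\section{The Kan--Thurston theorem} \label{ktsect}
In this section we show that any tame cover can be enlarged so as to kill the homology of its fibre (Theorem \ref{kill}), and we deduce the main theorem. We use three facts proved in Appendix \ref{appendix}: a spectral sequence lemma, and two lemmas which state that iterating the embeddings $\iota\colon H\to\beta H$ and $\eta\colon H\to\omega H$ kills homology. Here $\omega H=H^\Z\rtimes\Z$, so that $B\omega H\simeq\omega BH$. The group $\beta H$ is the ascending HNN extension of $(\bigoplus_{n<0}H)\times H$ along the endomorphism
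\[
\sigma(\dots,h_{-2},h_{-1};h)=(\dots,h_{-1},h;h),
\]
and $\iota$ is the inclusion of the factor with index $-1$. If $H$ is small, then so is $\beta H$.

Proposition \ref{line} produces the space $\omega F$ only up to the error $F_K^\Z$. The following lemma is our means of removing this error.

\begin{lemma} \label{fan}
Let $BK$ be a path cover, let $H$ be a small group, and let $BH\to F_K^\Z$ be a pointed map. Then there is a map of path covers $BK\to BK'$ such that the composite $BH\to F_{K'}^\Z$ factors through $B\iota\colon BH\to B\beta H$.
\end{lemma}
\begin{proof}
Let $Y=BK\times_\cP B$ be the pullback along the diagonal. The projection $Y\to B$ has fibre $F_K$ and a canonical section. The map $Y\to BK\times_{B\times B}B$ is a pullback of the diagonal of $\cP\to B\times B$, and hence of $\Delta^2(M\to*)$. So it is a filling map. It lands in the component that classifies the admissible group $\{k\in K : s(k)=t(k)\}$. By Theorem \ref{factor}, there is a map $B\wt K\to Y$, with $\wt K\to K$ thin, through which the section $B\to Y$ and all the coordinates $BH\to F_K\to Y$ factor.

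We thus have maps $\rho\colon B\wt K\to BK$ and $\varepsilon\colon B\wt K\to B$ over $B\times B$, a section of $\varepsilon$, and a homotopy from the path $\rho(x)$ to the constant path at $\varepsilon(x)$. Let
\[
U=BK^\infty\otimes B\wt K.
\]
Define $c\colon U\to\cP$ by discarding the last coordinate and concatenating the rest. Define $\sigma\colon U\to U$ by
\[
\sigma(\dots,k_{-2},k_{-1};x)=(\dots,k_{-1},\rho(x);x).
\]
Then $c\sigma$ is the concatenation of $c$ with $\rho(x)$, so the given homotopy provides a homotopy $c\sigma\simeq c$ over $B\times B$. Hence $c$ extends to the mapping torus of $\sigma$.

The space $U$ is aspherical, $\sigma$ is injective on its fundamental group, and $\pi_1U\to\Gamma\times\Gamma$ is thin. So the mapping torus is $BK'$ for an ascending HNN extension $K'$ of $\pi_1U$, which is again thin over $\Gamma\times\Gamma$. The inclusion $BK\to BK^\infty$ and the section of $\varepsilon$ give a map $BK\to U\to BK'$ over $\cP$. This makes $BK'$ a path cover under $BK$.

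The construction of $BK\to BK'\to\cP$ is natural in the data $B\to B\wt K\to BK\times_\cP B$, and also in the map $B\to M$. Each coordinate $BH\to F_K$, with its lift to $B\wt K$, is a map to these data from the data in which $B=M=*$ and $K=\wt K=H$. For the latter data the construction yields $BH\to B\beta H\to*$. Passing to fibres, we see that each coordinate $BH\to F_K\to F_{K'}$ factors through $B\iota$. Hence so does their product.
\end{proof}

\begin{theorem} \label{kill}
Let $q\geq0$, and let $B\to M$ be a tame cover with fibre $F$. Then:
\begin{enumerate}[font=\normalfont, label=(\roman*)]
\item there is a map $B\to B'$ to a tame cover, injective on fundamental groups, such that the map of fibres $F\to F'$ is zero on $\wt H_i$ for $i\leq q$;
\item there is a cover of $M$ that is surjective on $H_i$ for $i\leq q+1$.
\end{enumerate}
\end{theorem}
\begin{proof}
We prove both statements, for all $M$ and $\pi$ simultaneously, by induction on $q$. Statement (ii) is trivial for $q=-1$. For each $q$ it follows by applying (i) repeatedly and using Lemma \ref{serre}. So we assume (ii) for $q-1$ and prove (i) for $q$.

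We first improve the path covers. Let $BK$ be a path cover, and let $N$ be the small group $\ker(K\to\Gamma\times\Gamma)$. The connected space $F_K$ maps to $BN$ by a pullback of $\Delta^2(M\to*)$. So $F_K^\Z\to B(N^\Z)$ is a filling map, and $F_K^\Z$ has a tame cover with respect to the trivial group by Proposition \ref{fillcover}. By the induction hypothesis, there are a small group $H$ and a map $BH\to F_K^\Z$ that is surjective on $H_i$ for $i\leq q$.

Applying Lemma \ref{fan} $n$ times, we find a path cover $BK'$ under $BK$ for which $BH\to F_{K'}^\Z$ factors through $B\beta^nH$. By Lemma \ref{beta}, if $n$ is large then $F_K^\Z\to F_{K'}^\Z$ is zero on $\wt H_i$ for $i\leq q$. Repeating this, we obtain for every tame cover a sequence of path covers
\[
BK_0\lra BK_1\lra BK_2\lra\cdots
\]
for which the maps $F_{K_j}^\Z\to F_{K_{j+1}}^\Z$ are zero on $\wt H_i$ for $i\leq q$. The same then holds for the maps $F_{K_j}\to F_{K_{j+1}}$, which are retracts of these.

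Next we show that $\eta^d\colon F\to\omega^dF$ is zero on $\wt H_i$ for $i\leq q$ when $d$ is large. The space $F$ is the fibre of the first projection $\cP\to B$, and the fibre of $s\colon BK_j\to B$ is the classifying space of a solvable group $S_j$. The induced map $BS_j\to F$ has fibre $F_{K_j}$. By Lemma \ref{serre}, for large $j$ it is surjective on $H_i$ for $i\leq q$. The assertion now follows from Lemma \ref{omega}, applied to $S_j$, and the naturality of $\eta$.

It therefore suffices to prove the following claim for every $d\geq0$: each tame cover admits a map to a tame cover, injective on fundamental groups, such that every class in $H_i(F)$, for $i\leq q$, that dies in $\omega^dF$ also dies in the new fibre. This is trivial for $d=0$. Suppose that it holds for $d$.

Let $F_j$ be the fibre of the tame cover $B_{K_j}\to M$ of Proposition \ref{line}. The spaces $F_j$ form a sequence under $F$ and over $\omega F$, with fibres $F_{K_j}^\Z$. Hence the spaces $\omega^dF_j$ form a sequence over $\omega^{d+1}F$ with fibres
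\[
(F_{K_j}^\Z)^{\Z^d}\simeq F_{K_j}^\Z,
\]
the equivalence being induced by a bijection of the index sets. By Lemma \ref{serre}, there is a $j$ such that the kernel of $H_i(\omega^dF_0)\to H_i(\omega^{d+1}F)$ dies in $\omega^dF_j$ for all $i\leq q$. So if a class in $H_i(F)$ dies in $\omega^{d+1}F$, then its image in $H_i(F_j)$ dies in $\omega^dF_j$. Applying the claim for $d$ to the tame cover $B_{K_j}$ proves the claim for $d+1$.
\end{proof}

\begin{theorem} \label{main}
Let $X$ be a connected CW complex whose fundamental group $\pi$ has finite virtual cohomological dimension. Then there is an acyclic map $B\Gamma\to X$ for which the kernel of $\Gamma\to\pi$ is the union of an increasing sequence of left-orderable solvable groups.
\end{theorem}
\begin{proof}
By Proposition \ref{vcdcover}, $X$ has a tame cover $B\Gamma_0\to X$. By Theorem \ref{kill}(i), we can extend it to a sequence of tame covers with $\Gamma_0\subseteq\Gamma_1\subseteq\cdots$, such that the map of fibres $F_q\to F_{q+1}$ is zero on $\wt H_i$ for $i\leq q$. Let $\Gamma$ be the union of this sequence. The fibre of $B\Gamma\to X$ is the colimit of the $F_q$, which is acyclic. The kernel of $\Gamma\to\pi$ is the union of the small groups $\ker(\Gamma_q\to\pi)$.
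\end{proof}

We finish with two consequences and some comments on the limits of the theorem. Gromov's mapping theorem states that a map of connected spaces which is surjective on fundamental groups with amenable kernel induces an isometric isomorphism on bounded cohomology with real coefficients \cite{Gromov,Ivanov}.

\begin{corollary} \label{apps}
Let $X$ be a connected CW complex whose fundamental group $\pi$ has finite virtual cohomological dimension.
\begin{enumerate}[font=\normalfont, label=(\roman*)]
\item There is a map $B\Gamma\to X$ that is an isomorphism on homology with all local coefficients on $X$ and an isometric isomorphism on real bounded cohomology.
\item The space $X$ is the plus construction of an amenable group, with respect to a perfect normal subgroup, if and only if $\pi$ is amenable. The group may be taken to be elementary amenable if $\pi$ is so, and locally solvable if $\pi$ is solvable.
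\end{enumerate}
\end{corollary}
\begin{proof}
The kernel in Theorem \ref{main} is elementary amenable, so (i) follows from the mapping theorem. An acyclic map is the plus construction with respect to its kernel on fundamental groups \cite{HH}. Statement (ii) follows, because amenable and elementary amenable groups are closed under extensions and quotients, and because each $\Gamma_q$ is solvable when $\pi$ is.
\end{proof}

\begin{remark}
The kernel cannot be made solvable unless $X$ is aspherical, since it is perfect. Nor can it in general be made locally finite. For if $X$ is finite-dimensional and $\pi$ is finite, then $\Gamma$ would be locally finite. By Miller's theorem \cite{Miller}, every map from the classifying space of a locally finite group to a finite-dimensional complex is null-homotopic, and so $X$ would be contractible.
\end{remark}

\begin{remark} \label{limits}
The hypothesis on $\pi$ is used only in Proposition \ref{vcdcover}, and there only to obtain a thin surjection onto $\pi$ from a group of finite cohomological dimension. We do not know whether Theorem \ref{main} holds for arbitrary fundamental groups, or even for all spaces with fundamental group $\Z\wr\Z$. Our construction of the first cover increases the derived length of the kernel with each dimension of the complex $E$, and so gives no bound when $E$ is infinite-dimensional.
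\end{remark}

\appendix

\section{Homology of iterated wreath products} \label{appendix}
This appendix proves the homological lemmas used in \S\ref{ktsect}. We need them in a form that kills all classes of a given degree at one finite stage, and for this the following terminology is convenient.

A sequence $G_0\to G_1\to\cdots$ of modules is \emph{null} if each term maps to zero in some later term. Null sequences are closed under subquotients, extensions, and the application of additive functors. Hence, given a sequence of first quadrant spectral sequences whose $E^2$-terms are null in total degree $i$, the abutments are null in degree $i$. For a map $Y'\to Y$ we write $H_*(Y,Y')$ for the reduced homology of its mapping cone.

\begin{lemma} \label{serre}
Let $Y_0\to Y_1\to\cdots$ be a sequence of spaces over a connected space $Y$, with connected fibres $\Phi_j$. Suppose that the sequence $\wt H_i(\Phi_j)$ is null for each $i\leq q$. Then for large $j$, the map $H_i(Y_j)\to H_i(Y)$ is surjective for $i\leq q+1$, and the kernel of $H_i(Y_0)\to H_i(Y)$ maps to zero in $H_i(Y_j)$ for $i\leq q$.
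\end{lemma}
\begin{proof}
The relative Serre spectral sequence
\[
H_a(Y;\wt H_b(\Phi_j))\Longrightarrow H_{a+b+1}(Y,Y_j)
\]
shows that $H_i(Y,Y_j)$ is null for $i\leq q+1$. Both assertions follow from the long exact sequences of the pairs.
\end{proof}

The next lemma is the argument of Mather \cite{Mather} and of Baumslag, Dyer, and Heller \cite{BDH}; see also \cite{Berrick,FFLM,CHS}. We include the proof in order to have a uniform statement with integer coefficients. It rests on the natural splitting of the reduced chains of a product,
\[
\wt C_*(Y\times Y)\simeq\wt C_*(Y)\oplus\wt C_*(Y)\oplus\wt C_*(Y\wedge Y).
\]
Call a class $x\in\wt H_*(H)$ \emph{primitive} if its image under the reduced diagonal $BH\to BH\wedge BH$ is zero. By the splitting, if $f$ and $g$ are homomorphisms from $H$ with commuting images and $x$ is primitive, then $(f\cdot g)_*x=f_*x+g_*x$.

\begin{lemma} \label{beta}
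For each $q$ there is an $n$ such that, for every group $H$, the map $H\to\beta^nH$ is zero on $\wt H_i$ for $i\leq q$.
\end{lemma}
\begin{proof}
Let $\psi\colon H\to\beta H$ be the inclusion of the last factor. Its image commutes with that of $\iota$, and $\iota\cdot\psi=\sigma\psi$ is conjugate to $\psi$. Hence $\iota_*$ kills every primitive class.

We now argue by induction on $q$, the case $q=0$ being trivial. Suppose that $n$ suffices for $q-1$. The smash square of $BH\to B\beta^nH$ is then zero on both the tensor and the Tor terms of the K\"unneth sequence in degree $q$. So the smash square of $BH\to B\beta^{2n}H$ is zero on $\wt H_q$. The image of $H_q(H)$ in $H_q(\beta^{2n}H)$ therefore consists of primitive classes, and $2n+1$ suffices for $q$.
\end{proof}

In degree one, the last lemma is the observation of B.~H. Neumann and H.~Neumann \cite{NN} that a constant sequence is a commutator with the shift. In higher degrees we use solvability. We write $H\wr\Z^d=H^{\Z^d}\rtimes\Z^d$ for the unrestricted wreath product. These groups form a sequence, in which a function on $\Z^d$ is regarded as a function on $\Z^{d+1}$ that is independent of the last variable.

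\begin{lemma} \label{omega}
Let $H$ be a solvable group and let $q\geq0$. Then for large $d$ the map $\eta^d\colon H\to\omega^dH$ is zero on $\wt H_i$ for $i\leq q$.
\end{lemma}
\begin{proof}
The map $\eta^d$ factors through the inclusion of the constants $H\to H\wr\Z^d$, whose composite with the projection to $\Z^d$ is trivial. So it suffices to prove that the relative homology of the projections $H\wr\Z^d\to\Z^d$ is null in each degree.

Suppose first that $H=G$ is abelian, written additively. Put
\[
G_d=G^{\Z^d},\qquad C_d(G)=\wt C_*(BG_d)_{h\Z^d},\qquad D_d=\bigl(\wt C_*(BG_d)\otimes\wt C_*(BG_d)\bigr)_{h\Z^d}.
\]
We must show that $H_i(C_d(G))$ is null. We prove this for all $G$ by induction on $i$; it is trivial for $i=0$. The map $D_e\to D_{e+d}$ factors through
\[
\bigl(C_d(G_e)\otimes\wt C_*(BG_e)\bigr)_{h\Z^e},
\]
because the new variables act trivially on $G_e$. The complex $\wt C_*(BG_e)$ has homology only in positive degrees. So the induction hypothesis for $G_e$ shows that the degree $i$ homology of the displayed complexes is null as a sequence in $d$. Hence $H_i(D_d)$ is null.

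Given $e$, we may therefore choose $d\geq e$ such that every class $x\in H_i(C_d(G))$ coming from $C_e(G)$ has zero reduced diagonal in $H_i(D_d)$. The splitting above is equivariant, so $(f+g)_*x=f_*x+g_*x$ for any $\Z^d$-equivariant homomorphisms $f,g\colon G_d\to G_{d+1}$. Identify $G_{d+1}$ with $G_d^\Z$, and let $\tau$ be the shift of the new variable. Let $\delta(u)=(u)_{n\in\Z}$ and $\ell(u)=(nu)_{n\in\Z}$. Then
\[
\tau\ell=\ell+\delta,
\]
and $\tau$ acts trivially on the homology of $C_{d+1}(G)$. Hence $\delta_*x=0$ in $H_i(C_{d+1}(G))$. Since $\delta$ is the transition map, this completes the abelian case.

For the general case we use induction on the derived length. It suffices to show that, if $G$ is an abelian normal subgroup of $H$ with quotient $\bar H$, then the relative homology of the maps $H\wr\Z^d\to\bar H\wr\Z^d$ is null. Fix $e$, and let $H_{e,d}$ be the preimage in $H\wr\Z^{e+d}$ of the subgroup $(\bar H\wr\Z^e)\times\Z^d$ of $\bar H\wr\Z^{e+d}$. The transition from stage $e$ to stage $e+d$ factors through the relative homology of
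\[
H_{e,d}\lra(\bar H\wr\Z^e)\times\Z^d.
\]
This is a map of extensions of the fixed group $\bar H\wr\Z^e$, and on kernels it is the projection $G_e\wr\Z^d\to\Z^d$. By the abelian case and the relative Hochschild--Serre spectral sequence, its relative homology is null as a sequence in $d$. So the transition from stage $e$ is eventually zero in each degree.
\end{proof}

\end{document}
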